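# Reducing subspaces for Toeplitz operators with harmonic symbols on the Bergman space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the reducing subspaces of every non-normal Toeplitz operator $T_u$ on the Bergman space with symbol $u=f+\bar g$, where $f$ and $g$ are rational. They are those of $M_B$, where $B$ is the largest finite Blaschke product through which $u$ factors. We also classify these operators up to unitary equivalence. For an open dense class of smooth harmonic symbols, we prove that $\{T_u,T_u^*\}'$ embeds in the group algebra of a finite cyclic group, and so is abelian.

## 1. Introduction

This paper describes the reducing subspaces of Bergman space Toeplitz operators whose symbols are harmonic but need not be analytic. In the analytic case they are governed by a Riemann surface attached to the symbol. We show that the same is true for all non-normal operators with rational harmonic symbols.

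Let $L^2_a$ be the space of holomorphic functions on the unit disk $\mathbb D$ that are square integrable for normalized area measure, and let $P$ be the orthogonal projection onto it. For bounded $u$ put $T_uh=P(uh)$, and write $M_u$ when $u$ is analytic. The reducing subspaces of $T_u$ are the ranges of the projections in
$$\mathcal A_u=\{T_u,T_u^*\}'.$$
For harmonic $u$, the operator $T_u$ is normal exactly when $u(\mathbb D)$ lies on a line [AC]. That case belongs to spectral theory. We call the remaining symbols *non-normal*.

For symbols analytic on the closed disk, the methods of Thomson [Th] and Cowen [Co] reduce the problem to a finite Blaschke product $B$. After work in low orders [Zh, GSZZ], Douglas, Sun and Zheng [DSZ] proved that $\dim\mathcal A_B$ is the number $q$ of components of the Riemann surface $B(x)=B(y)$. Douglas, Putinar and Wang [DPW] proved that $\mathcal A_B$ is abelian and described its minimal projections. Unitary equivalence of the operators $M_B$ is studied in [GH1]. For later developments, including infinite Blaschke products, see [GH2, GHLZ, Xu].

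The analytic theory relies on the fact that reproducing kernels are eigenvectors of $M_B^*$. This is lost for $T_{f+\bar g}=M_f+M_g^*$. The closest earlier result known to us is that of Deng, Lu, Shi and Hu [DLSH], who treated the symbols $z^N+\bar z^M$. Every subspace reducing both $M_f$ and $M_g$ reduces $M_f+M_g^*$, and the question is whether there are others.

A *rational symbol* is a function $u=f+\bar g$ with $f,g$ rational and without poles in $\overline{\mathbb D}$. It has a *canonical factorization* $u=U\circ B$, where $U$ is a rational symbol and $B$ is a finite Blaschke product of the largest possible order (Lemma 2.3).

**Theorem 1.1.** *Let $u=U\circ B$ be the canonical factorization of a non-normal rational symbol. Then $\mathcal A_u=\mathcal A_B$. Hence $\mathcal A_u\cong\mathbb C^q$, and $T_u$ has exactly $q$ minimal reducing subspaces, which are pairwise orthogonal. In particular, $T_u$ is irreducible if and only if $B$ has order one.*

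We in fact find all operators that intertwine two such Toeplitz operators and their adjoints. This gives the unitary classification. Below, the monodromy representations of $B_1,B_2$ are the permutation representations on their fibers of $\pi_1(\mathbb D\setminus V)$, where $V$ consists of the critical values of both.

**Theorem 1.2.** *Let $u_1,u_2$ be non-normal rational symbols. Then $T_{u_1}$ and $T_{u_2}$ are unitarily equivalent if and only if there are canonical factorizations $u_i=U\circ B_i$, with the same $U$, such that the monodromy representations of $B_1$ and $B_2$ have the same character.*

*If $T_{u_1}$ is irreducible, this means that $u_2=u_1\circ\varphi$ for an automorphism $\varphi$ of $\mathbb D$. For harmonic polynomials it means that $u_2(z)=u_1(\omega z)$ with $|\omega|=1$.*

Commutativity does not depend on rationality. Call a harmonic function $u=f+\bar g\in C^\infty(\overline{\mathbb D})$ *regular* if $\partial_\theta u$ has no zero on the unit circle $\mathbb T$ and the restriction of $|f'|^2-|g'|^2$ to $\mathbb T$ has no zero of infinite order. Regular symbols form an open dense set of smooth harmonic functions, and they include all finite Blaschke products. Let $\Gamma_u$ be the group of orientation-preserving diffeomorphisms $\rho$ of $\mathbb T$ with $f\circ\rho=f$ and $g\circ\rho=g$.

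**Theorem 1.3.** *If $u$ is regular, then $\Gamma_u$ is finite cyclic and $\mathcal A_u$ embeds in the group algebra $\mathbb C[\Gamma_u]$. Thus $\mathcal A_u$ is abelian, of dimension at most $|\Gamma_u|$. In particular, $T_u$ is irreducible if the map $(f,g)$ takes some value exactly once on $\mathbb T$.*

Theorem 1.3 gives only an upper bound for the dimension. We do not know whether Theorem 1.1 extends to all smooth symbols.

The main idea in the rational case is that the kernel of an intertwining operator satisfies two hyperbolic differential equations, up to terms of finite rank. The system is overdetermined, and in Section 2 two counts of zeros and poles force the kernel to be rational. Section 3 recovers the operator from the residues of its kernel. Section 4 proves Theorem 1.3 by a local analysis on the circle.

Ordinary differential equations were used to study eigenvectors of Bergman Toeplitz operators in [SZ, GZZ]. The operators $\mathcal E_Z$ of Section 3 come from [DSZ], the use of a cyclic group at the boundary from [DPW], and the pseudodifferential view of Toeplitz operators from [BG].

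## 2. Intertwining operators have rational kernels

Write $u=a+ib$ with $a,b$ real, and $(a,b)=F+\bar F$ with $F=(F^1,F^2)$ holomorphic. The function $F$ is unique up to a constant in $i\mathbb R^2$. Invertible real affine changes of $(a,b)$ do not affect $\mathcal A_u$. For a rational symbol put
$$F^*(z)=\overline{F(1/\bar z)},\qquad \gamma=F+F^*.$$
Then $\gamma=(a,b)$ on $\mathbb T$. The poles of $F^*$ lie in $\mathbb D$, and those of $F$ lie in $\mathbb E=\{|z|>1\}\cup\{\infty\}$. All symbols $u$ are assumed non-normal from now on.

We begin with two consequences of positivity. The first is a special case of Putnam's theorem on real parts of hyponormal operators.

**Lemma 2.1.** *If $a$ is the real part of a nonconstant function in $H^\infty$, then $T_a$ has no eigenvector.*

*Proof.* Let $T_ah=\lambda h$ with $\lambda$ real, and write $a-\lambda=\varphi+\bar\varphi$ with $\varphi\in H^\infty$. Then
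$$0=2\operatorname{Re}\langle (T_a-\lambda)h,\varphi h\rangle=\int_{\mathbb D}(a-\lambda)^2|h|^2,$$
so $h=0$. ∎

**Lemma 2.2.** *For a rational symbol and any $\lambda\in\mathbb C^2$, neither $\det(\gamma-\lambda,F')$ nor $\det(\gamma-\lambda,(F^*)')$ vanishes identically.*

*Proof.* By conjugation on $\mathbb T$ it suffices to treat the first determinant. Suppose it vanishes. After a real affine change, $\lambda=(0,-i\tau)$ with $\tau$ real. Write $2F^1=a+i\tilde a$. Along $\mathbb T$ we have the following identity and its real part:
$$(b+i\tau)\,dF^1=a\,dF^2,\qquad \tau\,d\tilde a=b\,da-a\,db. \tag{2.1}$$
If $\tau=0$, then $b/a$ is constant, so $u(\mathbb D)$ lies on a line.

Suppose $\tau\ne0$. In the disk, $db\wedge dF^1-da\wedge dF^2=db\wedge da$. Multiplying the first identity in (2.1) by $F^1$ and applying Stokes' theorem gives $\int_{\mathbb D}F^1\,da\wedge db=0$. Hence $\int_{\mathbb D}a\,da\wedge db=0$. The second identity now gives
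$$\tau\int_{\mathbb T}a\,d\tilde a=\int_{\mathbb T}(ab\,da-a^2db)=-3\int_{\mathbb D}a\,da\wedge db=0 .$$
The integral on the left is the Dirichlet integral of $a$. Thus $a$ is constant, again a contradiction. ∎

**Lemma 2.3.** *The field $\mathbb C(F,F^*)$ generated by the components of $F$ and $F^*$ equals $\mathbb C(B)$ for a finite Blaschke product $B$. We have $F=G\circ B$, $F^*=G^*\circ B$ and $u=U\circ B$ for a rational symbol $U$. If $u$ is a harmonic function of another finite Blaschke product $B_0$, then $B\in\mathbb C(B_0)$.*

*Proof.* By Lüroth's theorem the field has a generator $B$. Since $B^*$ is also a generator, it is a Möbius function of $B$. Thus $B(\mathbb T)$ lies in the fixed set of an anti-Möbius map. This set is infinite, so it is a circle, and we may assume $|B|=1$ on $\mathbb T$.

Write $F=G\circ B$. The fiber of $B$ over a pole of $G$ lies in $\mathbb E$. That pole is not on $\mathbb T$, because fibers over $\mathbb T$ are symmetric in $\mathbb T$. Move it to $\infty$ by a Möbius map preserving $\mathbb T$. Then $B$ is a finite Blaschke product, $G$ has no pole in $\overline{\mathbb D}$, and $F^*=G^*\circ B$.

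In the last assertion, $F=G_0\circ B_0$ with $G_0$ holomorphic in $\mathbb D$. The function $G_0$ is the average of $F$ over the fibers of $B_0$, so it is rational. Hence $F$ and $F^*$ have components in $\mathbb C(B_0)$. ∎

This is the canonical factorization. It is unique up to composing $B$ with an automorphism of $\mathbb D$.

Fix two rational symbols $u_i=U_i\circ B_i$, with associated functions $F_i,G_i,\gamma_i$. *Functions with index $1$ are evaluated at $y$, and those with index $2$ at $x$.* Call a line $y=y_0$ horizontal, a line $x=x_0$ vertical, and any other irreducible algebraic curve *oblique*. An oblique curve is *admissible* if $\gamma_1=\gamma_2$ and $dF_1=dF_2$ along it.

**Lemma 2.4.** (a) *Suppose that along an oblique curve $Z$ we have $\gamma_1=\gamma_2$ and $dF_1+dF_2^*=l\,d\gamma_1$, with a constant $l\neq0$. Then $l=1$ and $Z$ is admissible.*

(b) *Admissible curves exist if and only if $U_1=U_2\circ\Phi$ for an automorphism $\Phi$ of $\mathbb D$. In that case $\Phi$ is unique, and the admissible curves are the components of $B_2(x)=\Phi(B_1(y))$.*

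*Proof.* (a) Along $Z$,
$$dF_2^*=(l-1)\,dF_1+l\,dF_1^*,\qquad dF_2=(2-l)\,dF_1+(1-l)\,dF_1^*.$$
Take a point of the compact normalization of $Z$ at which $F_1^*$ has a pole. The function $F_1$ is regular there. If $l\ne1$, both $F_2$ and $F_2^*$ have a pole there, which is impossible.

(b) On an admissible curve, $B_1$ and $B_2$ generate the same field. Hence $B_2=\Phi(B_1)$ there, for a Möbius map $\Phi$ satisfying
$$G_2\circ\Phi=G_1+c,\qquad G_2^*\circ\Phi=G_1^*-c \tag{2.2}$$
with $c\in\mathbb C^2$.

There is at most one pair $(\Phi,c)$ satisfying (2.2). Indeed, two pairs give a Möbius map $\Lambda$ and a constant $d$ with $G_1\circ\Lambda=G_1+d$ and $G_1^*\circ\Lambda=G_1^*-d$. As $\Lambda$ preserves $G_1+G_1^*$, it has finite order, so $d=0$. Since $\mathbb C(G_1,G_1^*)=\mathbb C(z)$, the map $\Lambda$ is the identity.

Let $\iota(z)=1/\bar z$. Applying $*$ to (2.2) shows that $(\iota\Phi\iota,-\bar c)$ is also a solution. Thus $\Phi$ preserves $\mathbb T$ and $c\in i\mathbb R^2$. Also $\Phi$ takes poles of $G_1$ to poles of $G_2$, so it preserves $\mathbb D$. Therefore $U_1=U_2\circ\Phi$. Conversely, this identity implies (2.2), which makes every component of $B_2=\Phi(B_1)$ admissible. ∎

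When admissible curves exist, we normalize so that $U_1=U_2$ and $F_i=G\circ B_i$, and we let $n$ be the order of $B_1$. Otherwise put $n=0$. In either case, a generic vertical line meets the admissible curves in $n$ points.

Let $\mathcal A(u_1,u_2)$ be the space of bounded operators $X$ with $XT_{u_1}=T_{u_2}X$ and $XT_{u_1}^*=T_{u_2}^*X$. Equivalently, componentwise,
$$X(M_{F_1}+M_{F_1}^*)=(M_{F_2}+M_{F_2}^*)X. \tag{2.3}$$
Fix such an $X$ and define on $\mathbb D\times\mathbb E$
$$m(x,y)=-\sum_{j,k\ge1}\langle Xz^{k-1},z^{j-1}\rangle\,x^jy^{-k},\qquad \mu=m_x,\quad \nu=m_y .$$
If $\kappa_y(z)=1/(z-y)$, then $\mu(\cdot,y)=X\kappa_y$.

Put $\mathbb K=\mathbb C(x,y)$. Let $\mathcal R_1$ be the $\mathbb K$-span of the meromorphic functions of $x\in\mathbb D$, let $\mathcal R_2$ be the $\mathbb K$-span of the meromorphic functions of $y\in\mathbb E$, and let $\mathcal R=\mathcal R_1+\mathcal R_2$. These spaces are stable under differentiation.

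Choose a basis $\{1\}\cup\{k_i\}$ of the meromorphic functions on $\mathbb D$ over $\mathbb C(x)$. Freezing $y$ shows that the $k_i$ form a $\mathbb K$-basis of $\mathcal R/\mathcal R_2$. In particular, $\mathcal R_1\cap\mathcal R_2=\mathbb K$.

The function attached to $X^*\in\mathcal A(u_2,u_1)$ is $\overline{m(1/\bar y,1/\bar x)}$. So passing to the adjoint interchanges the roles of $\mu$ and $\nu$, and those of $\mathcal R_1$ and $\mathcal R_2$.

**Lemma 2.5.** *Put $\Delta=\gamma_2(x)-\gamma_1(y)$, $p=F_1'(y)$ and $w=(F_2^*)'(x)$. Then*
$$\Delta\,\mu_y-p\,\mu+w\,\nu=\partial_yR_1+\partial_xR_2, \tag{2.4}$$
*where $R_1$ and $R_2$ are finite sums with $\mathbb C^2$-valued terms,*
$$R_1=\sum (Xt_i)(x)\,s_i(y),\qquad R_2=\sum r_i(x)\,h_i(y).$$
*Here $s_i,t_i$ are rational with poles only in $\mathbb E$, the $r_i$ are rational, and the $h_i$ are Taylor coefficients of $\nu(\cdot,y)$ at points of $\mathbb D$.*

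*Proof.* Let $P_+$ be the Riesz projection. Checking on monomials gives
$$M_\varphi^*H'=\big(P_+(\bar\varphi H)\big)' \tag{2.5}$$
for $H'\in L^2_a$ and analytic $\varphi\in C^\infty(\overline{\mathbb D})$.

Apply (2.3) to $\kappa_y^2=\partial_y\kappa_y$. This is a multiple of the reproducing kernel at $1/\bar y$, so $M_{F_1}^*\kappa_y^2=F_1^*(y)\kappa_y^2$. Define
$$R_1=X\big[(F_1-F_1(y))\kappa_y\big].$$
It has the stated form because $F_1$ is rational. The left side of (2.3) gives $\partial_y(F_1\mu+R_1)+F_1^*\mu_y$.

By (2.5), the right side gives $F_2\mu_y+\partial_x(F_2^*\nu-R_2)$, where $R_2$ is the sum of the principal parts of $F_2^*\nu(\cdot,y)$ in $\mathbb D$. Since $\nu_x=\mu_y$, equation (2.4) follows. ∎

Near a generic point of an oblique curve we write it as $y=\rho(x)$, with $\rho'\ne0$. We expand in powers of $t=y-\rho(x)$, with coefficients depending on $x$. If $\Delta$ vanishes on the curve, then $\Delta=-\gamma_1't+O(t^2)$, so it vanishes to order exactly one.

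**Lemma 2.6.** *Let $\xi,\eta\in\mathbb K$, and let $l\geq1$ be the larger of their pole orders along an oblique curve $Z$. Suppose that $\xi_y-\eta_x$ has pole order at most $l$ along $Z$, and that $\Delta\xi_y-p\xi+w\eta$ has no pole along $Z$. Then $l=1$ and $Z$ is admissible.*

*Proof.* Write $\xi=\xi_0t^{-l}+\cdots$ and $\eta=\eta_0t^{-l}+\cdots$. The first assumption gives $\xi_0=-\rho'\eta_0\neq0$. In the second, the coefficient of $t^{-l-1}$ gives $\Delta=0$ on $Z$. The coefficient of $t^{-l}$ gives $l\gamma_1'=p+w/\rho'$. Now apply Lemma 2.4(a). ∎

Two degenerate configurations are easily handled. If $F_i'$ has constant direction $e$, then $e$ and $\bar e$ are independent by non-normality, and we may take $F_i=\varphi_ie$ with $\varphi_i$ scalar.

- If $F_1=\varphi_1e$ and $F_2=\varphi_2\bar e$, then $XM_{\varphi_1}^*=M_{\varphi_2}X$. Since $M_{\varphi_2}$ has no eigenvector, $X$ kills all reproducing kernels, so $X=0$. We discard this case.
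- If $F_1=\varphi_1e$ and $F_2=\varphi_2e$, which we call the *parallel case*, then $XM_{\varphi_1}=M_{\varphi_2}X$. Hence $(\varphi_2(x)-\varphi_1(y))\mu=X[(\varphi_1-\varphi_1(y))\kappa_y]\in\mathcal R_1$. Using $X^*$ as well, we get $\mu\in\mathcal R_1$ and $\nu\in\mathcal R_2$.

For the two counting arguments, put
$$\phi=\det(F_1,w),\qquad \psi=\det(F_1^*,w),\qquad D=\det(\Delta,w)=\det(\gamma_2,w)-\phi-\psi .$$
As functions of $y$, $\phi$ has its poles in $\mathbb E$ and $\psi$ has its poles in $\mathbb D$. We need two facts.

**(A)** *$D$ vanishes identically on no horizontal line, including $y=\infty$.* Otherwise Lemma 2.2 would fail for $u_2$, with $\lambda$ the constant Laurent coefficient of $\gamma_1$ at that value of $y$.

**(B)** *Outside the parallel case, for generic $x$ both $\phi$ and $\psi$ have degree at least $2n$ in $y$.* We may assume $n>0$. Then $F_i=G\circ B_i$, and $G'$ does not have constant direction. So $G$ and $G^*$ each have at least two poles, counted with multiplicity. The direction of $w$ is not constant either, so for generic $x$ these poles survive in $\det(G,w)$ and $\det(G^*,w)$.

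**Lemma 2.7.** *The functions $\mu$ and $\nu$ belong to $\mathcal R$.*

*Proof.* We may exclude the parallel case. Suppose the assertion fails, and work with meromorphic functions on $\mathbb D\times\mathbb E$ modulo $\mathcal R$. The right side of (2.4) is then zero. Taking determinants with $\Delta$ and with $w$ gives
$$\nu=\tau\mu,\qquad \mu_y=\alpha\mu,\qquad\text{where}\quad \tau=\frac{\det(\Delta,p)}D,\quad \alpha=\frac{\phi_y}D .$$
Thus the class of $\mu$ is nonzero, and $\tau\ne0$ by Lemma 2.2. From $\nu_x=\mu_y$ we obtain $\mu_x=\beta\mu$ for some $\beta\in\mathbb K$. The following identities therefore hold over $\mathbb K$:
$$\frac\alpha\tau=\beta+\frac{\tau_x}\tau,\qquad \beta_y=\alpha_x,\qquad \Delta\alpha=p-w\tau. \tag{2.6}$$
We compute the residues of the differential $\alpha\,dy$ for generic $x$.

Suppose $\alpha=ct^{-j}+\cdots$ has a pole of order $j$ along an oblique curve $Z$. The middle identity in (2.6) shows that $\beta=-\rho'ct^{-j}+\cdots$, and that $c$ is constant if $j=1$. Write $\tau=\tau_0t^k+\cdots$ with $\tau_0\neq0$. Then
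$$\alpha/\tau=-\rho'(ct^{-j}+kt^{-1})+O(t^{1-j}).$$
If $j=1$ and $c=-k$, the right side is regular. Hence $k\le-1$, and the residue $c$ is a positive integer.

Otherwise, comparison of leading terms gives $k=0$ and $\tau_0=-1/\rho'$. The last identity in (2.6) then forces $\Delta=0$ on $Z$, $j=1$, and $-c\gamma_1'=p+w/\rho'$. By Lemma 2.4(a), $c=-1$ and $Z$ is admissible. So the oblique curves contribute at least $-n$ to the sum of the residues.

Now consider horizontal lines. At a pole of $\phi$ of order $k$, the residue of $\phi_y\,dy/D$ is $k$. By (A), this differential has no other horizontal pole.

The residue theorem gives $\deg\phi\le n$. By (B), it follows that $n=0$ and $\phi_y=\det(p,w)\equiv0$. This is the case we discarded. ∎

**Theorem 2.8.** *For every $X\in\mathcal A(u_1,u_2)$, the functions $\mu$ and $\nu$ are rational.*

*Proof.* Modulo $\mathcal R_2$, write $\mu=\sum\mu_ik_i$ and $\nu=\sum\nu_ik_i$ as finite sums with $\mu_i,\nu_i\in\mathbb K$. We first show that all $\mu_i$ vanish.

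At a point $y_0\in\mathbb E$, an element of $\mathcal R_2$ has Laurent coefficients in $\mathbb C(x)$. The function $\mu$ is holomorphic in $y\in\mathbb E$ and vanishes at $\infty$. It follows that $\mu_i$ has no horizontal pole over $\mathbb E$, and that $\mu_i(x,\infty)=0$. So it suffices to prove $\partial_y\mu_i=0$. In the parallel case this follows from $\mu_y=\nu_x\in\mathcal R_2$. Assume we are not in that case.

By Lemma 2.5, the expression
$$\Delta\,\partial_y\mu_i-p\mu_i+w\nu_i \tag{2.7}$$
has poles only on vertical lines and on horizontal lines over $\mathbb E$. Also, $\partial_y\mu_i-\partial_x\nu_i$ is a $\mathbb C(x)$-linear combination of the $\nu_j$. Along a given oblique curve, apply Lemma 2.6 to an index with the largest pole order. We find that all oblique poles of the $\mu_i$ are simple and lie on admissible curves.

Let $|y_0|\le1$, and let $k\ge0$ be the pole order of $\psi$ at $y_0$. Taking the determinant of (2.7) with $w$ shows that $D\,\partial_y\mu_i-\phi_y\mu_i$ is regular along $y=y_0$. There $\phi_y$ is regular and, by (A), $D$ has order exactly $-k$. A pole of $\mu_i$ could not cancel in this expression. Hence $\mu_i$ is regular along $y=y_0$, and $\partial_y\mu_i$ vanishes there to order at least $k$.

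For generic $x$, therefore, $\mu_i(x,\cdot)$ is a rational function of degree at most $n$, and its derivative has at least $\deg\psi\ge2n$ zeros. A nonconstant rational function of degree $d$ has only $2d-2$ critical points. So $\mu_i$ is constant in $y$, and hence zero.

Thus $\mu\in\mathcal R_2$. Taking Taylor coefficients in $y$ shows that $X$ maps rational functions in $L^2_a$ to rational functions. Hence $R_1$ is rational, and (2.4) gives $\nu\in\mathcal R_2$. The same argument for $X^*$ gives $\mu,\nu\in\mathcal R_1$. Finally, $\mathcal R_1\cap\mathcal R_2=\mathbb K$. ∎

## 3. Reducing subspaces and unitary equivalence

Suppose that $u_i=U\circ B_i$, and let $Z$ be an irreducible component of the curve $B_2(x)=B_1(y)$. This curve is unramified over $\mathbb T$. Each component of its Riemann surface over $\mathbb D$, joined to its mirror image, forms one such $Z$. So the algebraic and the analytic counts of components agree.

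Following [DSZ], define
$$(\mathcal E_Zh)(x)=\sum_\rho h(\rho(x))\rho'(x),$$
where $y=\rho(x)$ runs over the local branches of $Z$. If $H'=h$, this is the derivative of the holomorphic function $\sum H\circ\rho$. A change of variables shows that $\mathcal E_Z$ is bounded on $L^2_a$, and that its adjoint is the operator attached to the transposed curve. Both operators intertwine the multiplications by $G\circ B_1$ and $G\circ B_2$, in the appropriate order. Hence $\mathcal E_Z\in\mathcal A(u_1,u_2)$.

**Theorem 3.1.** *Let $u_1,u_2$ be non-normal rational symbols. Then $\mathcal A(u_1,u_2)=0$ unless there are canonical factorizations $u_i=U\circ B_i$ with the same $U$. In that case the operators $\mathcal E_Z$ form a basis of $\mathcal A(u_1,u_2)$.*

*Proof.* Let $X\in\mathcal A(u_1,u_2)$. By Theorem 2.8, $dm=\mu\,dx+\nu\,dy$ is a closed rational form, and the right side of (2.4) is rational with no oblique poles. By Lemma 2.6, the oblique poles of $dm$ are simple and lie on admissible curves. Since $dm$ is closed, its residue along each admissible curve $Z$ is a constant $c_Z$.

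The function $m$ attached to $\mathcal E_Z$ is $\log\big(Q(x,y)/Q(0,y)\big)$, where $Q=\prod_\rho(y-\rho(x))$. Its differential has residue one along $Z$ and no other oblique pole. So the $\mathcal E_Z$ are linearly independent.

By Lemma 2.4(b) we may form $Y=X-\sum c_Z\mathcal E_Z$, the sum being empty if there are no admissible curves. The rational function $(Y\kappa_y)(x)$ has only horizontal and vertical poles. It is therefore a finite sum of products of a function of $x$ and a function of $y$. Since the $\kappa_y$ span $L^2_a$, the operator $Y$ has finite rank. Its range is invariant under $T_{\operatorname{Re}u_2}$, so $Y=0$ by Lemma 2.1. ∎

**Proof of Theorem 1.1.** Apply Theorem 3.1 to the pairs $(u,u)$ and $(B,B)$. Both algebras are spanned by the same $q$ operators. They are abelian by [DPW], or by Theorem 1.3 applied to $B$. The diagonal is the only component of $B(x)=B(y)$ exactly when $B$ has order one. ∎

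For a harmonic polynomial the only pole of $F$ is $\infty$, so in Lemma 2.3 we may take $B$ to be a power of $z$. This gives the following explicit statement.

**Corollary 3.2.** *Let $u=c_0+\sum_{k\ge1}(c_kz^k+c_{-k}\bar z^k)$ be a non-normal harmonic polynomial, and let $n=\gcd\{k:c_k\ne0\}$. Then the reducing subspaces of $T_u$ are the sums of the $n$ subspaces $\overline{\operatorname{span}}\{z^k:k\equiv j \pmod n\}$.*

**Proof of Theorem 1.2.** By Theorem 3.1 we may assume $u_i=U\circ B_i$. By Theorem 1.1, each $T_{u_i}$ is a finite direct sum of irreducible operators. Let $v_i$ be its vector of multiplicities, indexed by unitary equivalence classes, and let $\chi_i$ be the monodromy character of $B_i$. Both characters factor through one finite group.

The components of $B_j(x)=B_i(y)$ correspond to the orbits of this group on the product of the two fibers. Schur's lemma and Theorem 3.1 therefore give
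$$v_i\cdot v_j=\dim\mathcal A(u_i,u_j)=\langle\chi_i,\chi_j\rangle .$$
Hence $\|v_1-v_2\|=\|\chi_1-\chi_2\|$, which proves the criterion.

Equal characters imply equal orders. If $T_{u_1}$ is irreducible, both orders are one, so $u_2=u_1\circ\varphi$. For harmonic polynomials, take the $B_i$ to be powers of $z$. The map $\Phi$ of Lemma 2.4(b) then fixes $\infty$, so it is a rotation. Conversely, the unitary $h\mapsto(h\circ\varphi)\varphi'$ carries $T_u$ to $T_{u\circ\varphi}$. ∎

An operator $T$ is *complex symmetric* if $JTJ=T^*$ for some antiunitary involution $J$. No restriction is placed on $J$ below.

**Corollary 3.3.** *Let $u$ be a non-normal rational symbol. Suppose that $u$ is a harmonic polynomial or that $T_u$ is irreducible. Then $T_u$ is complex symmetric if and only if $u$ is invariant under the reflection in a hyperbolic geodesic.*

*Proof.* Let $(J_0h)(z)=\overline{h(\bar z)}$, so that $J_0T_u^*J_0=T_{u(\bar z)}$. This proves sufficiency, once the geodesic is moved to the real axis.

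Conversely, $J_0J$ is a unitary carrying $T_u$ to $T_{u(\bar z)}$. By Theorem 1.2, $u\circ\sigma=u$ for an anticonformal automorphism $\sigma$ of $\mathbb D$. In the polynomial case $\sigma(z)=\omega\bar z$. In the irreducible case $\sigma^2$ is the identity, by the uniqueness in Lemma 2.4(b). Either way, $\sigma$ is a reflection. ∎

## 4. Commutativity for smooth symbols

In this section $u$ is regular, and subscripts $1,2$ denote components of vectors. On $\mathbb T$ put
$$\gamma=(a,b),\qquad \partial=d/d\theta,\qquad p=\partial F,\qquad w=\bar p,\qquad j=\det(p,w).$$
Then $\gamma'=p+w$ never vanishes. The function $j$ is purely imaginary and is a nonzero constant multiple of $|f'|^2-|g'|^2$. So it has finitely many zeros, all of finite order.

Let $\mathcal H^s$ consist of the distributions $H=\sum_{k\ge1}H_ke^{ik\theta}$ with $\sum k^{2s+1}|H_k|^2<\infty$. Let $\mathcal H^\infty$ and $\mathcal H^{-\infty}$ be the intersection and the union of these spaces. We identify $L^2_a$ unitarily with $\mathcal H^0$ by taking primitives.

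Let $\Pi$ be the projection onto positive frequencies, and let $\partial^{-1}$ be the inverse of $\partial$, extended by zero on constants. Write $\equiv$ for equality modulo smoothing operators. Recall that $\Pi$ commutes, modulo smoothing operators, with pseudodifferential operators and with orientation-preserving diffeomorphisms. By (2.5),
$$(T_a,T_b)=\Pi L\quad\text{on }\mathcal H^0,\qquad L=\gamma-\partial^{-1}p .$$
Since $\partial L\equiv\gamma\partial+w$, a direct computation gives
$$[L_1,L_2]\equiv C:=\partial^{-1}\big(w_2\partial^{-1}p_1-w_1\partial^{-1}p_2\big). \tag{4.1}$$
Modulo smoothing operators, the formulas for $L$ and $C$ hold in any local coordinate, because $\partial^{-1}(pH)$ is a primitive of $H\,dF$.

**Lemma 4.1.** *Every $X\in\mathcal A_u$ maps $\mathcal H^\infty$ into itself.*

*Proof.* We first show that $C$ has range of finite codimension in $C^\infty(\mathbb T)$. Choose a smooth vector function $e$ with $\det(e,w)=1$. Given a smooth function $\varphi$, put $K=\varphi e+vw$ with $v$ to be determined. Then $K'=pH$ for some smooth $H$ exactly when
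$$jv'+\det(p,w')\,v=-\det\big(p,(\varphi e)'\big). \tag{4.2}$$
In that case $CH=\partial^{-1}\varphi$ modulo a fixed finite-dimensional space.

By Malgrange's theorem [Ma], a linear ordinary differential operator with smooth coefficients has finite-dimensional cokernel on smooth germs at a point where its leading coefficient vanishes to finite order. Joining local solutions around the circle imposes finitely many further conditions. So (4.2) is solvable under finitely many linear conditions on $\varphi$, as required.

A compact perturbation of an operator with finite-dimensional cokernel on a Fréchet space has closed range of finite codimension [Sc]. Smoothing operators are compact on $C^\infty(\mathbb T)$, and $C\equiv[T_a,T_b]\Pi+(1-\Pi)C(1-\Pi)$. Hence $[T_a,T_b]\mathcal H^\infty$ is closed and of finite codimension in $\mathcal H^\infty$.

Let $\mathcal I$ be the ideal generated by $[T_a,T_b]$ in the unital algebra generated by $T_a$ and $T_b$. We claim that the linear span $\mathcal I\mathcal H^\infty$ is all of $\mathcal H^\infty$. Otherwise its annihilator in $\mathcal H^{-\infty}$ is a nonzero finite-dimensional invariant space on which $T_a$ and $T_b$ commute. It contains a joint eigenvector $H$, with eigenvalue $\lambda\in\mathbb C^2$, and
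$$(\gamma-\lambda)H'+wH\in C^\infty. \tag{4.3}$$
Thus $H$ is smooth wherever $\gamma\ne\lambda$.

At a point where $\gamma=\lambda$, make a real affine change so that $\lambda=0$ and $t=a$ is a local coordinate. By (4.3), $(tw_2-bw_1)H$ is smooth. Suppose the coefficient $tw_2-bw_1$ were flat at $t=0$. Taking real parts, $tb'-b$ would be flat, and then so would $j=w_2-b'w_1$. This is excluded, so $t^kH$ is smooth for some $k$.

Hence, near this point, $H$ is a smooth function plus a finite combination of the distributions $(t\pm i0)^{-l}$, $l\ge1$. If such terms occur and $l$ is the largest exponent, (4.3) gives $w(0)=l\gamma'(0)$. This is impossible, since $\operatorname{Re}w=\gamma'/2\ne0$. So $H$ is smooth everywhere, contrary to Lemma 2.1. The claim follows.

Elements of $\mathcal I$ have order at most $-2$ and commute with $X$. Therefore
$$X\mathcal H^\infty=X\mathcal I^k\mathcal H^\infty\subset\mathcal I^k\mathcal H^0\subset\mathcal H^{2k}$$
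for every $k$. ∎

Next we put $L_1$ in normal form. We use the standard calculus of the symbol classes $S_{1,\delta}$ with $\delta>0$ small. Let $\zeta\in i\mathbb R$ denote the symbol of $\partial$, so that symbols compose by $\sigma\#\sigma'\sim\sum_k\frac1{k!}\partial_\zeta^k\sigma\,\partial_t^k\sigma'$.

**Lemma 4.2.** *Suppose that $t=a$ is a coordinate on an arc, and compute $p,w,j$ in this coordinate. There is an elliptic pseudodifferential operator $\Psi$ on the arc, with parametrix $\Psi^{-1}$, such that:*

1. *$\Psi^{-1}L_1\Psi\equiv t$, and $\Psi^{-1}L_2\Psi-b$ has negative order;*
2. *the symbol of $\Psi^{-1}C\Psi$ is*
$$j\zeta^{-2}+\big(2jp_1'\log\zeta-j'+r\big)\zeta^{-3}+O(|\zeta|^{-4+\varepsilon}), \tag{4.4}$$
*where $r=p_1j'-\det(p',w)$ is real.*

*Proof.* For the symbol $\psi$ of $\Psi$, the equation $L_1\Psi\equiv\Psi t$ reads $\partial_\zeta\psi\sim-\zeta^{-1}\#(p_1\psi)$. It has a solution
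$$\psi\sim\zeta^{-p_1(t)}\Big(1+\sum_{k\ge1}\zeta^{-k}P_k(t,\log\zeta)\Big),$$
with $P_k$ polynomial in $\log\zeta$. Indeed, step $k$ asks for a primitive of $\zeta^{-k-1}$ times a polynomial in $\log\zeta$. Since $\operatorname{Re}p_1=1/2$, the symbol $\psi$ is elliptic of order $-1/2$. This proves (1).

By (4.1), the symbol of $C$ is $\sigma=j\zeta^{-2}-(j'+\det(p',w))\zeta^{-3}+O(|\zeta|^{-4})$. To the required accuracy, conjugation by $\Psi$ adds
$$\partial_\zeta\sigma\,\frac{\partial_t\psi}{\psi}-\partial_t\sigma\,\frac{\partial_\zeta\psi}{\psi}=(2jp_1'\log\zeta+p_1j')\zeta^{-3}+O(|\zeta|^{-4+\varepsilon}).$$
This gives (4.4). Finally, $r-\bar r=(p_1+\bar p_1)j'-j'=0$. ∎

**Proof of Theorem 1.3.** Parametrize $\mathbb T$ by the arclength of $\gamma$. An orientation-preserving diffeomorphism that preserves $\gamma$ is then a translation. These translations form a proper closed subgroup of the circle. Hence this subgroup, and its subgroup $\Gamma_u$, are finite cyclic.

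Let $X\in\mathcal A_u$, extended by zero on the nonpositive frequencies. By Lemma 4.1 for $X$ and $X^*$, and the closed graph theorem, $X$ acts continuously on smooth functions and on distributions. So its products with smoothing operators are smoothing. It follows that $X$ commutes with $L$ and $C$ modulo smoothing operators. It also follows that its products with pseudodifferential operators can be localized in both variables. We study the distribution kernel of $X$ near a point $(x_0,y_0)\in\mathbb T^2$, modulo smooth functions.

*Step 1: the local form of $X$.* Make a real linear change of $(a,b)$ so that $a'$ is nonzero at $x_0$ and $y_0$, and so that $a(x_0)\ne a(y_0)$ if $\gamma(x_0)\ne\gamma(y_0)$. Use $a$ as a coordinate near both points, and mark objects near $x_0$ with a hat.

By Lemma 4.2, the kernel of $Y=\hat\Psi^{-1}X\Psi$ has the property that $(t-t')Y(t,t')$ is smooth. If $a(x_0)\neq a(y_0)$, the kernel of $X$ is therefore smooth near $(x_0,y_0)$. Otherwise,
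$$Y(t,t')\equiv\alpha(t)\,\mathrm{p.v.}\frac1{t-t'}+\beta(t)\,\delta(t-t'),$$
with $\alpha$ smooth and $\beta$ a distribution. Since $Y$ preserves smoothness, $\beta$ is smooth too.

Now use $X=\Pi X\Pi$. If $a'(x_0)$ and $a'(y_0)$ have opposite signs, the two copies of $\Pi$ select opposite frequencies in $t$, so $Y\equiv0$. If the signs agree, then $Y\equiv c(t)\Pi$, with $c$ smooth on an interval.

*Step 2: the coefficient $c$.* Compare symbols in the relations $LX\equiv XL$ and $CX\equiv XC$. On any interval where $c\ne0$, Lemma 4.2 gives
$$\hat b=b,\qquad \hat\jmath=j,\qquad j\,(\hat p_1-p_1)'=0,\qquad 2jc'=(\hat r-r)c. \tag{4.5}$$
The function $j$ is imaginary with isolated zeros, and $\hat r-r$ is real. So $|c|$ is constant on such an interval. By continuity, $c$ either vanishes identically or has no zeros.

In the latter case, (4.5) shows that $\hat p_1-p_1$ is a constant $s$. Since $j=p_1b'-p_2$, we obtain $\hat p=p+s\gamma'$.

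*Step 3: continuation around the circle.* Let $S$ be the singular support of the kernel of $X$. By Steps 1 and 2, near each of its points $S$ is the graph $x=\rho(y)$ of an increasing function satisfying
$$\gamma\circ\rho=\gamma,\qquad d(F\circ\rho)=dF+s\,d\gamma,$$
with $s$ constant. In the arclength parameter, $\rho$ is a translation. As $S$ is closed, it is a union of complete graphs of translations that preserve $\gamma$.

Along each graph $s$ is constant, so $F\circ\rho=F+s\gamma+d$ with $d\in\mathbb C^2$. If $\rho$ has order $N$, iteration gives $N(s\gamma+d)=0$. Thus $\rho\in\Gamma_u$.

Consequently, along such a graph the hatted and unhatted data coincide. We may take $\hat\Psi=\Psi$, and (4.5) gives $c'=0$. Writing $V_\rho H=H\circ\rho^{-1}$, we conclude that
$$X\equiv\sum_{\rho\in\Gamma_u}c_\rho\,\Pi V_\rho$$
with uniquely determined constants $c_\rho$.

The map $X\mapsto\sum c_\rho\rho$ is an algebra homomorphism from $\mathcal A_u$ to $\mathbb C[\Gamma_u]$. If $X$ lies in its kernel, then $X^*X$ is compact and commutes with $T_a$. A nonzero eigenvalue of $X^*X$ would give a finite-dimensional invariant subspace for $T_a$, contrary to Lemma 2.1. So the homomorphism is injective.

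Finally, if $(f,g)$ takes a value at exactly one point of $\mathbb T$, then every translation in $\Gamma_u$ fixes that point. Hence $\Gamma_u$ is trivial and $T_u$ is irreducible. ∎
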